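\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Lip{{\operatorname{Lip}}}
\newcommand\ad{\operatorname{ad}}
\newcommand\poly{\operatorname{poly}}
\newcommand\dist{\operatorname{dist}}
\newcommand{\nm}[1]{\Vert #1 \Vert_{\R/\Z}}

\begin{document}

\title[M\"obius and nilsequences: a short proof]{A short proof of the strong orthogonality of the M\"obius function to nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao proved that the correlation of the M\"obius function with a polynomial nilsequence on $\{1,\dots,N\}$ decays faster than any power of $\log N$, with polynomial dependence on the complexity. Their proof rests on the quantitative Leibman theorem and the factorisation theorem for polynomial orbits. We give a self-contained proof which uses neither. In their place we prove a form of Weyl's inequality which, like the classical one, concerns only leading coefficients, and which follows from a single induction on the degree. The only deep result that we quote is the Siegel--Walfisz theorem.
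\end{abstract}

\maketitle

\section{Introduction}

\textsc{Prerequisites.} This paper can be read without any knowledge of equidistribution on nilmanifolds. From Lie theory we need the exponential map and the Baker--Campbell--Hausdorff formula. From number theory we need the Siegel--Walfisz theorem, stated in Appendix \ref{app-B}, and the mean square of the divisor function.

Our purpose is to give a short proof of the main theorem of Green and Tao \cite{gt-mobius}, which settled the \emph{M\"obius and Nilsequences conjecture} from their work \cite{gt-linear} on linear equations in primes. The simplest cases are the prime number theorem and Davenport's bound \cite{davenport} for $\sum_{n \leq N}\mu(n)e(\alpha n)$, where $e(x) := e^{2\pi i x}$. Write $[N]$ for the set of positive integers up to $N$, and $\E$ for an average.

\begin{theorem}[Green--Tao]\label{mainthm}
Let $G/\Gamma$ be a nilmanifold of dimension $m \geq 1$, equipped with a filtration $G_\bullet$ of degree $d \geq 1$ and a $Q$-rational Mal'cev basis\footnote{The terminology is that of \cite{gt-mobius,gt-orbits}, where Mal'cev bases are adapted to the filtration. It is recalled in Appendix \ref{app-B}, the only place where we work with it.}, where $Q \geq 2$. If $g \in \poly(\Z,G_\bullet)$ and $F : G/\Gamma \to [-1,1]$ is Lipschitz, then for all $A > 0$ and $N \geq 2$
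\[ |\E_{n \in [N]} \mu(n) F(g(n)\Gamma)| \ll_{m,d,A} Q^{O_{m,d}(1)} (1 + \Vert F \Vert_{\Lip}) \log^{-A} N. \]
\end{theorem}

\noindent\emph{Remarks.} The exponent of $Q$, which in \cite{gt-mobius} may depend on $A$, is here independent of it. What we prove is the effective inequality
\begin{equation}\label{effective}
|\E_{n \in [N]} \mu(n) F(g(n)\Gamma)| \ll Q^{O_{m,d}(1)} \Vert F \Vert_{\Lip}\, \Delta(N)^{c} \log N,
\end{equation}
where $c = c(m,d) > 0$ and
\[ \Delta(N) := \max_P \frac{1}{N}\Big|\sum_{n \in P} \mu(n)\Big|, \]
the maximum being over arithmetic progressions $P \subseteq [N]$. The Siegel--Walfisz theorem gives $\Delta(N) \ll_A \log^{-A} N$ for every $A$, with an ineffective constant, and Theorem \ref{mainthm} follows.

\textsc{Earlier work.} Most of the proof in \cite{gt-mobius} lies in its long companion \cite{gt-orbits}. There the quantitative Leibman theorem is proved by a double induction, on the degree and on the ``nonlinearity degree''. It is then iterated to give a factorisation theorem, with a totally equidistributed middle factor. Tao and Ter\"av\"ainen \cite{tao-teravainen} tracked the dependence of this theory on $m$, and Leng \cite{leng} greatly improved that dependence by proving a stronger equidistribution theorem. We make no attempt to control it. The results for short intervals in \cite{mstt,teravainen} also take the equidistribution theory as an input.

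Our observation is that a weaker statement about equidistribution is both sufficient and much easier to prove. In exponential coordinates a polynomial sequence is an ordinary polynomial $\sum g_i n^i$ with $g_i \in G_i$. We think of the classes of the $g_i$ modulo $G_{i+1}$ as its \emph{leading coefficients}, and we never seek information about anything else. After one Weyl differencing, the new leading coefficients are given by a one-line formula, \eqref{derivative} below. The only troublesome term in that formula matters only when $i=1$, and there a short argument using skew-symmetry disposes of it (Lemma \ref{bracket}). Thus the induction on the degree closes, with no inner induction. The resulting Weyl inequality (Proposition \ref{weyl}) can be fed directly into Vaughan's identity. We need no vertical Fourier expansions, no Mal'cev bases for subgroups, no notion of total equidistribution, and no input from Waring's problem.

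Several ingredients are borrowed, although we prove all that we use. The treatment of Type I and II sums follows the plan of \cite{gt-mobius}. The group $G^\square$, the differenced sequence of \S\ref{weyl-sec} and the removal of smooth and rational factors come from \cite{gt-orbits}. Our characters of level $i$, our minor arc sequences and the device of shrinking one term of the filtration correspond to the $i$-horizontal characters, irrational sequences and factorisation argument of \cite{gt-regularity}. In that paper the equidistribution of irrational sequences is deduced from \cite{gt-orbits}; the point here is to prove it directly. Inductions which pass from one correlation to a simpler one, splitting off a central average, appear in \cite{leng,mstt,teravainen}. Lemma \ref{bracket} takes the place of the bracket polynomial lemmas of \cite{gt-orbits,leng}. Its proof is in the spirit of the symmetry argument of \cite{gt-u3}, and the relevance of isotropic subspaces is explained in \cite{leng-periodic}.

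\textsc{Notation.} All constants may depend on $m$ and $d$. There will always be a parameter $M \geq 2$, and we write $X \lesssim Y$ or $Y \gtrsim X$ for $X \leq M^{O(1)}Y$. We freely apply our results with $M^{O(1)}$ in place of $M$. If $x$ is a vector or a linear form then $|x|$ is the largest absolute value of a coordinate. Fractional parts $\{x\}$ are taken coordinatewise in $[0,1)$, and $\nm{\cdot}$ is the distance to the nearest integer. A \emph{progression} is the intersection of an interval with a residue class.

\section{Reducing to the minor arc case}\label{reduce-sec}

We identify a nilpotent group with its Lie algebra throughout. Thus a \emph{filtered group} of degree at most $d$ is a real Lie algebra $G$ of dimension at most $m$, with a chosen basis and subspaces
\[ G = G_0 = G_1 \supseteq G_2 \supseteq \cdots, \qquad [G_i,G_j] \subseteq G_{i+j}, \qquad G_{d+1} = 0, \]
each spanned by part of the basis. The group law is the Baker--Campbell--Hausdorff series $x * y = x + y + \frac12[x,y] + \cdots$, which terminates and has rational coefficients. The inverse of $x$ is $-x$, and $x * y * (-x) = e^{\ad x}y$. If $z \in G_d$ then $z * x = x * z = x+z$. Let $\Gamma$ be the set of points with integer coordinates, and put
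\[ B_i := \sum_{a + b = i,\ a,b \geq 1} [G_a,G_b] \subseteq G_i. \]
A $G$-valued polynomial in one or more variables is \emph{adapted} if the coefficient of each monomial of total degree $i$ lies in $G_i$.

A \emph{nilsequence of complexity at most $M$} is a triple $(G,F,g)$ as follows. The filtered group $G$ has integer structure constants of size at most $M$, and $\Gamma$ is a subgroup. The polynomial $g(t) = g_1t + \dots + g_dt^d$ is adapted and has no constant term. The function $F : G \to \R$ satisfies
\begin{equation}\label{F-cond}
|F(x)| \leq M, \qquad |F(y * x) - F(x)| \leq M|y|, \qquad F(x * \gamma) = F(x)
\end{equation}
for $x,y \in G$ and $\gamma \in \Gamma$. We shall use four simple facts.

\begin{enumerate}
\item[(i)] \emph{Products.} Adapted polynomials form a Lie algebra, and hence a group under $*$. If $p$ and $p'$ are adapted and have no constant term, then the coefficients of $p * p' - p - p'$ in degree $i$ lie in $B_i$.

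\item[(ii)] \emph{Fractional parts.} Every element of $G$ has the form $u * \gamma$, where $\gamma \in \Gamma$ and $u$ has coordinates in $[0,1)$. Indeed $x * \gamma \equiv x + \gamma \pmod{G_{i+1}}$ for $\gamma \in G_i$, so we may reduce the coordinates for $i = 1,\dots,d$ in turn.

\item[(iii)] \emph{Translates.} If $|c| \lesssim 1$ and $b \in G$, then $x \mapsto F(c * x * b)$ obeys the two inequalities in \eqref{F-cond} with $M^{O(1)}$ for $M$. This is because $c * y = (e^{\ad c}y) * c$.

\item[(iv)] \emph{Rescaling.} Suppose that the structure constants are merely rationals of height $\lesssim 1$, that $\Gamma$ is not known to be a group, and that the last condition in \eqref{F-cond} is known only for $\gamma \in q\Gamma$, where $1 \leq q \lesssim 1$. Multiply the basis by $q$, by a common denominator of the structure constants, and by a common denominator of the coefficients in the Baker--Campbell--Hausdorff series. The structure constants are multiplied by the same integer, so the new integer points form a group and we have a nilsequence of complexity $\lesssim 1$.
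\end{enumerate}

In this language the main theorem takes the following form.

\begin{theorem}[Inverse form]\label{inverse}
Let $N \geq 2$ and $M \geq \max(2,\log N)$. Suppose that $(G,F,g)$ is a nilsequence of complexity at most $M$, and that
\begin{equation}\label{correlation}
\Big|\sum_{n \in P} \mu(n) F(g(n))\Big| \geq N/M
\end{equation}
for some progression $P \subseteq [N]$. Then $\Delta(N) \gtrsim 1$.
\end{theorem}

To deduce \eqref{effective}, normalise so that $\Vert F\Vert_\Lip = 1$ and suppose that the left-hand side is $\delta > 0$. A change of coordinates (Lemma \ref{coordinates}) presents $F(g(n)\Gamma)$ as a nilsequence of complexity $Q^{O(1)}$. Theorem \ref{inverse} then applies with $M = Q^{O(1)}\delta^{-1}\log(2N)$, and its conclusion rearranges to \eqref{effective}.

We next define the major arcs. A \emph{character of level $i$}, where $1 \leq i \leq d$, is a linear form $\eta : G_i \to \R$ with integer coefficients which vanishes on $G_{i+1} + B_i$. We call $g$ \emph{$(R,N)$-major} if there is a nonzero character $\eta$, of some level $i$, such that
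\[ |\eta| \leq R \qquad \text{and} \qquad \nm{\eta(g_i)} \leq RN^{-i}. \]
When $R \lesssim 1$ we say simply that $g$ is \emph{major at scale $N$}. For example, if $G = G_d = \R$ then this says that the leading coefficient $g_d$ is close to a rational with small denominator.

Finally, let $T$ be the torus $G_d/(G_d \cap \Gamma)$, with its probability measure. We call $F$ \emph{balanced} if $\int_T F(x+z)\,dz = 0$ for every $x \in G$. The next proposition will be proved in \S\ref{type-sec}.

\begin{proposition}[Minor arc estimate]\label{minor}
Under the hypotheses of Theorem \ref{inverse}, if $F$ is balanced then $g$ is major at scale $N$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{minor} implies Theorem \ref{inverse}]
We induct on $D := \sum_{i \geq 1} \dim G_i$, which is at most $md$. If $D = 0$ then $F$ is a constant of size at most $M$, and we are done. Otherwise we may decrease $d$ until $G_d \neq 0$. Put $\overline{F}(x) := \int_T F(x+z)\,dz$. Then \eqref{correlation} holds, with $2M$ for $M$, for either $\overline{F}$ or $F - \overline{F}$. The first function descends to $G/G_d$, which is obtained by deleting coordinates, and so the induction hypothesis deals with it. The second is balanced. By Proposition \ref{minor} we may therefore assume that there is a nonzero character $\eta$ of some level $i$ with
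\[ |\eta| \lesssim 1, \qquad \eta(g_i) = a + \sigma, \qquad a \in \Z, \qquad |\sigma| \lesssim N^{-i}. \]

Changing the sign of $\eta$ if necessary, choose a basis vector $X \in G_i$ with $l := \eta(X) > 0$. Define $g'$ by
\[ g = \eps * g' * \gamma, \qquad \eps(t) := \frac{\sigma t^i}{l} X, \qquad \gamma(t) := \frac{a t^i}{l} X. \]
By (i), $g'$ is adapted and $\eta(g'_i) = 0$. Set $G'_i := \ker \eta$, set $G'_j := G_j$ for all other $j \geq 1$, and let $G' := G'_1$. Since $\eta$ kills $G_{i+1} + B_i$, this is a filtration. The polynomial $g'$ is adapted to it, and $D$ has dropped by one.

Cut $P$ into residue classes modulo $l$, and cut each of these into $L$ progressions of diameter at most $N/L$. On each piece we have $\gamma(n) \in b * \Gamma$ for a fixed $b \in \frac{1}{l}\Z X$, and $|\eps(n) - c| \lesssim 1/L$ for a fixed $c \in \R X$ with $|c| \lesssim 1$. Since $\eps(n) = (\eps(n) - c) * c$, we may choose $L \lesssim 1$ so that
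\[ |F(g(n)) - F'(g'(n))| \leq \frac{1}{2M}, \qquad \text{where } F'(x) := F(c * x * b). \]
By \eqref{correlation}, some piece $P'$ and its function $F'$ satisfy $|\sum_{n \in P'} \mu(n)F'(g'(n))| \gtrsim N$.

It remains to give $(G',F',g')$ complexity $\lesssim 1$. Replace each basis vector $Y \neq X$ of $G_i$ by $Y - \eta(Y)X/l$, and discard $X$ if $i = 1$. Each $G'_j$ is spanned by part of the new basis, and the structure constants have height $\lesssim 1$. Moreover
\[ F'(x * y) = F(c * x * b * e^{-\ad b}y), \]
and $e^{-\ad b}y \in \Gamma$ whenever the new coordinates of $y$ are multiples of $d!\,l^{d+1}$. So (iii) and (iv) apply, and the induction hypothesis completes the proof.
\end{proof}

\section{The minor arc case: Type I and II sums}\label{type-sec}

We shall deduce Proposition \ref{minor} from the corresponding statement with no M\"obius function in it, which is proved in \S\ref{weyl-sec}.

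\begin{proposition}[Weyl's inequality for nilsequences]\label{weyl}
Let $N \geq 1$ be real, and let $(G,F,g)$ be a nilsequence of complexity at most $M$ with $F$ balanced. If
\[ \Big|\sum_{n \in P} F(g(n))\Big| \geq N/M \]
for some progression $P \subseteq [N]$, then $g$ is major at scale $N$.
\end{proposition}

In proving either proposition \emph{we may assume that $N$ exceeds any fixed power of $M$}. Indeed, the hypotheses force $G \neq 0$. If $i$ is the largest index with $G_i = G$, then $B_i \subseteq [G_i,G_i] \subseteq G_{i+1}$. Hence some coordinate function is a character of level $i$, and every $g$ is $(N^d,N)$-major.

We also need a classical lemma, whose proof is given in Appendix \ref{app-A}.

\begin{lemma}[Vinogradov]\label{vinogradov}
For each $i \geq 1$ there is a constant $C_i$ with the following property. Let $K \geq M^{C_i}$ and $0 < \eps \leq M^{-C_i}$. Suppose that a real polynomial $p(k) = \beta k^i + \cdots$ of degree at most $i$ satisfies $\nm{p(k)} \leq \eps$ for at least $K/M$ integers $k \in [-K,K]$. Then $\nm{q\beta} \leq M^{C_i}\eps K^{-i}$ for some positive integer $q \leq M^{C_i}$.
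\end{lemma}

\begin{proof}[Proof of Proposition \ref{minor}]
Put $f(n) := 1_P(n)F(g(n))$. Let $\mu_1$ be the restriction of $\mu$ to $[N^{1/3}]$, and let $\mu_2 := \mu - \mu_1$. Writing $\star$ for Dirichlet convolution and expanding $\mu_2 \star \mu_2 \star 1$, we obtain Vaughan's identity \cite{vaughan}
\[ \mu = 2\mu_1 - (\mu_1 \star \mu_1) \star 1 + \mu_2 \star (\mu_2 \star 1). \]
The first term contributes at most $2MN^{1/3} \leq N/2M$ to \eqref{correlation}. Note that $\mu_2 \star 1$ vanishes on $[N^{1/3}]$. Decomposing the other two terms dyadically and using $\log N \leq M$, we find $1 \leq K \leq N^{2/3}$ such that, with $W := N/K$,
\begin{equation}\label{bilinear}
\Big|\sum_{K \leq k < 2K}\ \sum_{w \in [W]} a_k b_w f(kw)\Big| \gtrsim N.
\end{equation}
Here $a$ and $b$ are real and bounded by the divisor function $\tau$, and $b$ is identically $1$ unless $K \geq N^{1/3}/2$. Since $\sum_{n \leq x}\tau(n)^2 \ll x\log^3(2x)$, we have $\sum a_k^2 \lesssim K$ and $\sum b_w^2 \lesssim W$. Let $C$ be a large constant.

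\emph{The Type I case: $K \leq M^C$.} As $N$ is large, $b$ is identically $1$. So $|\sum_w f(kw)| \gtrsim N$ for some $k$, and we apply Proposition \ref{weyl} to the progression $P \cap k\Z$.

\emph{The Type II case: $K > M^C$.} The implied constants in this case will not depend on $C$. Put $S(k,k') := \sum_{w \in [W]} f(kw)f(k'w)$. Two applications of Cauchy--Schwarz to \eqref{bilinear} give
\[ N^2 \lesssim W\sum_{k,k'} a_ka_{k'}S(k,k') \lesssim N\Big(\sum_{k,k'} S(k,k')^2\Big)^{1/2}. \]
Since $|S(k,k')| \leq M^2W$, there are $\gtrsim K^2$ pairs $(k,k')$ with $|S(k,k')| \gtrsim W$.

Now $S(k,k')$ is the sum, over the progression $\{w : kw, k'w \in P\} \subseteq [W]$, of a nilsequence on $G \times G$. Its polynomial is $(g(kt),g(k't))$, and its function $F(x)F(x')$ is balanced. A character of $G \times G$ is a pair of characters of $G$ of the same level. Proposition \ref{weyl} therefore provides characters $\eta,\eta'$ of some level $i$, of size $\lesssim 1$ and not both zero, with
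\[ \nm{k^i\eta(g_i) + (k')^i\eta'(g_i)} \lesssim W^{-i}. \]
There are $\lesssim 1$ choices for $(i,\eta,\eta')$, so one of them serves for $\gtrsim K^2$ pairs. By symmetry we may suppose that $\eta \neq 0$. Fix a value of $k'$ which occurs in $\gtrsim K$ of these pairs. As $W \geq N^{1/3}$, Lemma \ref{vinogradov} applies in the variable $k$ if $C$ is large enough. It gives $1 \leq q \lesssim 1$ with $\nm{q\eta(g_i)} \lesssim W^{-i}K^{-i} = N^{-i}$, and so $g$ is major at scale $N$.
\end{proof}

\section{Weyl's inequality for nilsequences}\label{weyl-sec}

We prove Proposition \ref{weyl} by induction on $d$, for all $m$ at once. When $d = 1$ the group is abelian, and the proposition is the quantitative form of Kronecker's theorem (Lemma \ref{kronecker}). Suppose then that $d \geq 2$.

\emph{Squaring the sum.} Let $S(z) := \sum_{n \in P}F(g(n) + z)$ for $z \in G_d$. By \eqref{F-cond} we have $|S(z)| \geq N/2M$ whenever $|z| \leq 1/2M^2$, and so $\int_T S(z)^2\,dz \gtrsim N^2$. On expanding the square we find $\gtrsim N$ integers $h \in [-N,N]$ for which
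\[ \sum_{n \in P \cap (P-h)} \int_T F(g(n+h) + z)F(g(n) + z)\,dz \gtrsim N. \]
For each such $h$ write $g(h) = u_h * \gamma_h$ as in (ii), and define
\[ g^h(t) := (-u_h) * g(t+h) * (-\gamma_h), \qquad F_h(x',x) := \int_T F(u_h * x' + z)F(x + z)\,dz. \]
Then $g^h(0) = 0$ and
\begin{equation}\label{differenced}
\sum_{n \in P \cap (P-h)} F_h(g^h(n),g(n)) \gtrsim N.
\end{equation}

\emph{The coefficients of $g^h$.} We have $g^h(t) = e^{-\ad u_h}p(t,h)$, where
\[ p(t,s) := g(t+s) * (-g(s)). \]
By (i), $p$ is adapted, and for $i \geq 1$ the coefficient $p_i$ of $t^is$ satisfies
\begin{equation}\label{pi}
p_i \equiv (i+1)g_{i+1} \pmod{B_{i+1}},
\end{equation}
where $g_{d+1} := 0$. The coefficient of $t^is^0$ is $g_i$, and those of $t^is^2, t^is^3,\dots$ lie in $G_{i+2}$. Hence the coefficient of $t^i$ in $g^h$ is
\begin{equation}\label{derivative}
g^h_i \equiv g_i + hp_i + [g_i,u_h] \pmod{G_{i+2}}.
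\end{equation}
In particular $g^h_i - g_i \in G_{i+1}$.

\emph{Lowering the degree.} For $i \geq 1$ let
\[ G^\square_i := \{(x+y,x) : x \in G_i,\ y \in G_{i+1}\} \subseteq G \times G, \]
and let $G^\square := G^\square_1$. As a basis take the vectors $(X,X)$ and $(Y,0)$, where $X$ and $Y$ run over the basis vectors of $G$ and of $G_2$ respectively. The identities
\begin{equation}\label{square-brackets}
\begin{gathered}
[(x,x),(y,y)] = ([x,y],[x,y]), \\
[(x,x),(y,0)] = [(x,0),(y,0)] = ([x,y],0)
\end{gathered}
\end{equation}
show that $G^\square$ is a filtered group, of dimension at most $2m$, with integer structure constants of size at most $M$. Its integer points form the group $G^\square \cap (\Gamma \times \Gamma)$. We have just seen that $(g^h,g)$ is adapted to it, and by (iii) $F_h$ satisfies \eqref{F-cond} with $M^{O(1)}$ for $M$.

By construction $F_h$ is invariant under $G^\square_d = \{(z,z) : z \in G_d\}$. It therefore descends to $G^\square/G^\square_d$, which has degree at most $d-1$. It is balanced there, because $G^\square_{d-1}$ contains $G_d \times \{0\}$ and $\int_T F_h(x'+z,x)\,dz = 0$.

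We may thus apply the induction hypothesis to \eqref{differenced}. For each $h$ it yields a nonzero character of the quotient, which lifts to a character $\zeta$ of $G^\square$ of some level $i \leq d-1$, with $|\zeta| \lesssim 1$ and $\nm{\zeta(g^h_i,g_i)} \lesssim N^{-i}$. By the pigeonhole principle, the same $i$ and $\zeta$ serve for $\gtrsim N$ values of $h$. Write
\[ \zeta(x+y,x) = \eta(x) + \xi(y) \qquad (x \in G_i,\ y \in G_{i+1}). \]
By \eqref{square-brackets}, $\eta$ is a character of $G$ of level $i$, while $\xi$ has integer coefficients and
\begin{equation}\label{xi-kills}
\xi(G_{i+2}) = 0, \qquad \xi([G_a,G_{b}]) = 0 \quad \text{if } a + b = i+1,\ a \geq 1,\ b \geq 2.
\end{equation}
By \eqref{derivative} we have, for $\gtrsim N$ integers $h \in [-N,N]$,
\begin{equation}\label{key}
\nm{\eta(g_i) + h\xi(p_i) + \xi([g_i,u_h])} \lesssim N^{-i}.
\end{equation}

\emph{The case in which $\xi$ is a character of level $i+1$.} Since $[g_i,u_h] \in B_{i+1}$, \eqref{pi} reduces \eqref{key} to
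\[ \nm{\eta(g_i) + h(i+1)\xi(g_{i+1})} \lesssim N^{-i}. \]
If $\xi = 0$ then $\eta \neq 0$, and $\eta$ shows that $g$ is major at scale $N$. If $\xi \neq 0$ then the linear case of Lemma \ref{vinogradov} gives $1 \leq q \lesssim 1$ with $\nm{q(i+1)\xi(g_{i+1})} \lesssim N^{-i-1}$, and we reach the same conclusion.

\emph{The remaining case.} If $i \geq 2$ and $a + b = i+1$, then one of $a,b$ is at least $2$, so \eqref{xi-kills} already shows that $\xi$ is a character. We are left with the case in which $i = 1$ and the skew-symmetric form $\omega(x,y) := \xi([x,y])$ is nonzero. As $\xi$ kills $G_3$, this form is defined on $G/G_2$, and its coefficients are integers of size $\lesssim 1$. Let $\alpha$ be the image of $g_1$ in $G/G_2$. The image of $u_h$ is then $\{h\alpha\}$, so the last term in \eqref{key} is $\omega(\alpha,\{h\alpha\})$. Every integer linear form on $G/G_2$ is a character of level $1$. The following lemma therefore completes the proof of Proposition \ref{weyl}.

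\begin{lemma}[Skew-symmetric bracket polynomials]\label{bracket}
Let $\omega$ be a nonzero skew-symmetric bilinear form on $\R^m$ with integer coefficients of size at most $M$. Let $\alpha \in \R^m$ and $\beta,\theta \in \R$, and suppose that
\[ \nm{\theta + \beta h + \omega(\alpha,\{h\alpha\})} \leq M/N \]
for at least $N/M$ integers $h \in [-N,N]$. Then $\nm{k \cdot \alpha} \lesssim 1/N$ for some nonzero $k \in \Z^m$ with $|k| \lesssim 1$.
\end{lemma}

\begin{proof}
We shall show that many multiples of $\alpha$ lie close to a hyperplane modulo $\Z^m$. Put
\[ \kappa := c_1M^{-m-1}, \qquad \rho := c_2\kappa, \qquad H := \rho^2N/M, \]
where $c_1,c_2 > 0$ are small constants. We may assume that $\kappa H \geq 1$, since otherwise $N \lesssim 1$ and there is nothing to prove.

Cut $[-N,N]$ into $O(N/H)$ intervals of length at most $H$, and $[0,1)^m$ into $O(M^m)$ cubes of side at most $1/2mM$. If $c_1$ is small, at least $2\kappa H$ of the given $h$ lie in a single interval and have $\{h\alpha\}$ in a single cube. Subtract the least of them from the others. This gives a set $S \subseteq [H]$ with $|S| \geq \kappa H$ and, for each $h \in S$, a vector $v_h \in h\alpha + \Z^m$ such that
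\[ |v_h| \leq 1/2mM \qquad \text{and} \qquad \nm{r_h} \leq 2M/N, \quad \text{where } r_h := \beta h + \omega(\alpha,v_h). \]
By skew-symmetry, for $h,h' \in S$ we have the identity
\[ \omega(v_h,v_{h'}) = \omega(h\alpha - v_h, h'\alpha - v_{h'}) + hr_{h'} - h'r_h. \]
The first term on the right is an integer, so $\nm{\omega(v_h,v_{h'})} \leq 4MH/N = 4\rho^2$. But $|\omega(v_h,v_{h'})| < 1/2$, and therefore
\[ |\omega(v_h,v_{h'})| \leq 4\rho^2 \qquad (h,h' \in S). \]

It follows that there is a real linear form $\lambda$ with $|\lambda| = 1$ and $|\lambda(v_h)| \leq 4\rho$ for all $h \in S$. To see this, choose a basis vector $X$ with $\omega(X,\cdot) \neq 0$. If $|\omega(X,v_h)| \leq \rho$ for all $h \in S$, normalise the integer form $\omega(X,\cdot)$. If instead $|\omega(X,v_{h'})| > \rho$ for some $h' \in S$, normalise $\omega(\cdot,v_{h'})$.

Define $\phi(x) := \max(0, 1 - \rho^{-1}\dist(x,S\alpha))$ on $\R^m/\Z^m$. This function has Lipschitz constant at most $1/\rho$, and it is supported on the image of the slab $\{v : |v| \leq 1,\ |\lambda(v)| \leq (m+4)\rho\}$. Hence $\int \phi = O(\rho)$, which is at most $\kappa/2$ if $c_2$ is small. Thus
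\[ \sum_{h \in [H]} \Big(\phi(h\alpha) - \int\phi\Big) \geq |S| - \kappa H/2 \geq \kappa H/2. \]
Lemma \ref{kronecker} now gives a nonzero $k$ with $|k| \lesssim 1$ and $\nm{k \cdot \alpha} \lesssim 1/H \lesssim 1/N$.
\end{proof}

Apart from the standard facts proved in the appendices, the proof of Theorem \ref{mainthm} is finished.

\appendix

\section{The lemmas of Kronecker and Vinogradov}\label{app-A}

Both lemmas are classical, and versions of them appear in \cite{gt-orbits}.

\begin{lemma}[Kronecker]\label{kronecker}
Let $F : \R^m/\Z^m \to [-M,M]$ have mean zero and Lipschitz constant at most $M$, and let $\alpha \in \R^m$. If $|\sum_{n \in P}F(n\alpha)| \geq N/M$ for some progression $P \subseteq [N]$, then $\nm{k \cdot \alpha} \lesssim 1/N$ for some nonzero $k \in \Z^m$ with $|k| \lesssim 1$.
\end{lemma}

\begin{proof}
Convolution with a product of Fej\'er kernels of order $R$ changes $F$ by $O(MR^{-1/2})$, which is at most $1/2M$ for a suitable $R \lesssim 1$. The result is a trigonometric polynomial with no constant term and with coefficients bounded by $M$. Hence $|\sum_{n \in P}e(nk \cdot \alpha)| \gtrsim N$ for some $k$ with $0 < |k| \leq R$. In particular $|P| \gtrsim N$, so $P$ has common difference $q \lesssim 1$ (we take $q = 1$ if $|P| = 1$). Summing the geometric series gives $\nm{qk \cdot \alpha} \lesssim 1/N$.
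\end{proof}

\begin{proof}[Proof of Lemma \ref{vinogradov}]
Call an integer $k \in [-K,K]$ \emph{good} if $\nm{p(k)} \leq \eps$. Suppose first that $i = 1$. Two good integers differ by some $q$ with $1 \leq q \leq 4M$, and then $\sigma := \nm{q\beta} \leq 2\eps$. We may assume that $\sigma > 0$. Along a residue class modulo $q$, the value $p(k)$ moves round $\R/\Z$ in steps of length $\sigma$, through a total distance of at most $2K\sigma/q$. It visits $[-\eps,\eps]$ at most $2K\sigma/q + 2$ times, and each visit contains at most $2\eps/\sigma + 1 \leq 4\eps/\sigma$ terms. Summing over the classes gives
\[ K/M \leq 8K\eps + 8q\eps/\sigma. \]
Provided that $\eps \leq 1/16M$, this yields $\sigma \leq 16Mq\eps/K$, as required.

Now let $i \geq 2$. Counting pairs of good integers, we find $\gtrsim K$ values of $h \in [-2K,2K]$ for each of which there are $\gtrsim K$ good $k$ with $k+h$ also good. For such $k$ the polynomial $p(k+h) - p(k) = ih\beta k^{i-1} + \cdots$ is within $2\eps$ of an integer. By induction, $\nm{q_hih\beta} \lesssim \eps K^{1-i}$ for some $1 \leq q_h \lesssim 1$. One value of $q_h$ serves for $\gtrsim K$ values of $h$, and we finish by applying the linear case in the variable $h$.
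\end{proof}

\section{Exponential coordinates and the Siegel--Walfisz theorem}\label{app-B}

We recall the terms used in Theorem \ref{mainthm}. There $G$ is a connected, simply connected nilpotent Lie group, and $\Gamma$ is a discrete cocompact subgroup. The filtration consists of closed connected subgroups $G = G_0 = G_1 \supseteq G_2 \supseteq \cdots$ with $[G_i,G_j] \subseteq G_{i+j}$ and $G_{d+1}$ trivial. A sequence $g$ lies in $\poly(\Z,G_\bullet)$ if each $\partial_{h_1}\cdots\partial_{h_j}g$ is $G_j$-valued, where $\partial_hg(n) := g(n+h)g(n)^{-1}$.

A $Q$-rational Mal'cev basis $X_1,\dots,X_m$ of $\log G$ has rational structure constants of height at most $Q$, and each $\log G_i$ is spanned by a final segment of it. Every $x \in G$ is uniquely of the form $\exp(t_1X_1)\cdots\exp(t_mX_m)$, and, writing $\psi(x) := (t_1,\dots,t_m)$, one has $\Gamma = \psi^{-1}(\Z^m)$. The metric on $G/\Gamma$ is induced by the largest metric on $G$ in which $x$ and $y$ are at distance at most $|\psi(xy^{-1})|$. The norm $\Vert F\Vert_\Lip$ is the sum of $\Vert F\Vert_\infty$ and the Lipschitz constant.

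\begin{lemma}\label{coordinates}
In the setting of Theorem \ref{mainthm}, suppose that $\Vert F\Vert_\Lip \leq 1$. Then $F(g(n)\Gamma) = \tilde F(\tilde g(n))$ for a nilsequence $(\tilde G,\tilde F,\tilde g)$ of complexity $Q^{O(1)}$ in the sense of \S\ref{reduce-sec}.
\end{lemma}

\begin{proof}
Identify $G$ with its Lie algebra by the exponential map. We first check that $g$ is an adapted polynomial. Let $\mathcal{P}_j$ be the space of polynomials whose coefficient of $t^i$ lies in $G_{i+j}$ for every $i$; it is an ideal in the Lie algebra $\mathcal{P}_0$. We show by downward induction on $j$ that $f := \partial_1^jg$ lies in $\mathcal{P}_j$. This is clear for $j = d+1$. Otherwise $p := \partial_1f \in \mathcal{P}_{j+1}$, and
\[ f(n+1) - f(n) = p(n) * f(n) - f(n) = p(n) + \tfrac12[p(n),f(n)] + \cdots. \]
Suppose that $f$ agrees modulo $G_l$ with an element of $\mathcal{P}_j$, as it trivially does for $l = 1$. On the right, every term involves $p$, and $f$ occurs only inside brackets. So the right-hand side agrees modulo $G_{l+1}$ with an element of $\mathcal{P}_{j+1}$. Summation in $n$ raises degrees by one, and $f(0) \in G_j$, so $f$ agrees modulo $G_{l+1}$ with an element of $\mathcal{P}_j$. After $d$ such steps we have $f \in \mathcal{P}_j$.

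Next, if $x = t_1X_1 * \cdots * t_mX_m$, then the $j$th coordinate of $x$ is $t_j$ plus a polynomial in $t_1,\dots,t_{j-1}$. This polynomial has bounded degree, no constant term, and rational coefficients of height $Q^{O(1)}$. Solving for $t_1,\dots,t_m$ in turn, we see that $\psi(x)$ is a polynomial in $x$ with the same three properties. Hence $|\psi(y)| \leq Q^{O(1)}|y|$ for $|y| \leq 1$, and $\psi(q\Z^m) \subseteq \Z^m$ for some positive integer $q \leq Q^{O(1)}$. The function $x \mapsto F(x\Gamma)$ therefore satisfies \eqref{F-cond} with $M = Q^{O(1)}$ and $\gamma \in q\Z^m$, the case $|y| > 1$ being trivial.

Rescale as in (iv). Finally, to remove the constant term of $g$, write $g(0) = u * \gamma$ as in (ii), take $\tilde g := (-u) * g * (-\gamma)$ and $\tilde F(x) := F((u * x)\Gamma)$, and apply (iii).
\end{proof}

The Siegel--Walfisz theorem for the M\"obius function (see \cite{davenport} or \cite[\S 11.3]{mv}) states that for every $A > 0$
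\[ \sum_{\substack{n \leq x \\ n \equiv a \ (\mathrm{mod}\ q)}} \mu(n) \ll_A N\log^{-A}N, \]
uniformly for $N \geq 2$, $x \leq N$, $q \leq \log^AN$ and $(a,q) = 1$. This gives the bound $\Delta(N) \ll_A \log^{-A}N$ used in the introduction. Indeed, progressions with common difference $q > \log^AN$ may be estimated trivially. For smaller $q$ and arbitrary $a$, put $r := (a,q)$ and $n = rn'$, so that $\mu(n) = \mu(r)\mu(n')1_{(n',r) = 1}$. The conditions $(n',r) = 1$ and $n' \equiv a/r \pmod{q/r}$ define a union of at most $q$ reduced classes modulo $q$, and we apply the theorem to each of them with $2A$ in place of $A$.

\begin{thebibliography}{99}

\bibitem{davenport} H.~Davenport, \emph{On some infinite series involving arithmetical functions. II}, Quart. J. Math. Oxford \textbf{8} (1937), 313--320.

\bibitem{gt-u3} B.~Green and T.~Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. \textbf{51} (2008), 73--153.

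\bibitem{gt-linear} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{gt-regularity} B.~Green and T.~Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in \emph{An irregular mind}, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334; revised version at arXiv:1002.2028.

\bibitem{gt-orbits} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{gt-mobius} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.

\bibitem{leng-periodic} J.~Leng, \emph{Efficient equidistribution of periodic nilsequences and applications}, arXiv:2306.13820.

\bibitem{leng} J.~Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

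\bibitem{mstt} K.~Matom\"aki, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals I. All intervals}, Forum Math. Pi \textbf{11} (2023), e29.

\bibitem{mv} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{tao-teravainen} T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{teravainen} J.~Ter\"av\"ainen, \emph{Quantitative Gowers uniformity of the primes in intervals of length $X^{5/8+\varepsilon}$}, arXiv:2610.03707.

\bibitem{vaughan} R.~C.~Vaughan, \emph{Sommes trigonom\'etriques sur les nombres premiers}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 981--983.

\end{thebibliography}

\end{document}
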